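# A shorter proof of the Seiberg–Witten Floer homology and ech correspondence

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The fourth paper of Kutluhan, Lee and Taubes on HF = HM identifies a filtered Seiberg–Witten Floer complex with an embedded contact homology complex. Their proof combines Taubes's correspondence at bounded energy with a long a priori analysis. This paper keeps the first ingredient and replaces the second. One pointwise inequality gives the energy bound, the filtration and the location of the vortices. The spectral flow is bounded by deforming only the spinor. A comparison of two metrics on the vortex moduli space excludes multiple vortices.

Kutluhan, Lee and Taubes compare Heegaard Floer homology with Seiberg–Witten Floer homology through a version of embedded contact homology (ech) on an auxiliary manifold $Y$. The link between ech and Seiberg–Witten theory on $Y$ is Theorem 1.5 of [KLTIV], which rests on Propositions 1.1–1.4 there. These appear below as Theorem 1.2 and Proposition 1.1. I know of no earlier proof other than the one in [KLTIV].

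That proof has two layers. The first is Taubes's dictionary between Seiberg–Witten solutions and pseudoholomorphic curves *when the energy is bounded*, imported from [T1]–[T5]. I import it too, and claim no simplification of it. Section 1e states what is assumed. The second layer fills most of [KLTIV]. It shows that the dictionary applies and that it accounts for all of the Floer homology. This layer is proved here afresh, with three changes.

- One inequality for a vorticity 2-form replaces Sections 2c, 5, 6 and 7b of [KLTIV]. It needs no monotonicity formula and no pseudoholomorphic limits.
- The three-part appendix of [KLTIV] bounds the spectral flow by gluing in model vortices, isotoping them to closed orbits, and changing the scale. Here the connection is never moved. The spinor is enlarged until it vanishes nowhere, and what remains is elementary homotopy theory.
- One integration by parts replaces the ten-part argument in Section 3c of [KLTIV].

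Several ideas are borrowed. The statement of the spectral flow bound, the connection $\hat A$, the Lyapunov function in Section 4 and the use of short continuation steps come from [KLTIV]. The use of a closed 1-form to control energy is from [LT], and differentiating the action in $r$ is from [TW]. Lemma 2.2 is in the spirit of the Ginzburg–Landau product estimate [SS]. Grading by nowhere zero spinors is from [KM, Chapter 28], and localizing by a large zeroth order term is Witten's device. Lemma 4.2 combines Samols's formula [S] with a weighted identity of the Ohsawa–Takegoshi kind [OT].

The contents are as follows.

1. The two chain complexes and the main theorem
2. A priori bounds for instantons
3. Solutions on $Y$
4. Periodic vortices
5. Proofs of Proposition 1.1 and Theorem 1.2

Appendix: The proof of Proposition 3.2

Throughout, $c_0>1$ is a constant that is independent of $r$, $\mu$ and the solution, and it may grow from line to line. Implied constants are of the same kind. The parameter $r$ is always large.

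## 1. The two chain complexes and the main theorem

### a) The geometry of Y

*Part 1*: The manifold $Y$ is the connected sum of a closed oriented 3-manifold with copies of $S^1\times S^2$. It contains disjoint handles $\mathcal H_0$ and $\{\mathcal H_{\mathfrak p}\}$. Each is an interval times $S^2$, with coordinates $(u,\theta,\phi)$.

There are a closed 2-form $w$, a 1-form $\hat a$ and a metric with $|\hat a|=1$ and $*\hat a=w$. Let $v$ be dual to $\hat a$. Let $K^{-1}=\ker\hat a$, with complex structure $J$. The spinor bundle is $\mathbb S=E\oplus EK^{-1}$. The following facts come from Sections 1–3 of [KLTII].

- The class of $w$ is $c_1(\det\mathbb S)$. The spheres $u=\text{constant}$ in $\mathcal H_0$ are positively transverse to $v$, and $E$ has degree 0 on them. On the spheres in $\mathcal H_{\mathfrak p}$, the degrees of $E$ and $K^{-1}$ are $1$ and $-2$.
- On $\mathcal H_{\mathfrak p}$ the geometry is invariant under rotation in $\phi$, and $w=da$ with $a(v)>0$. The function $v(u)$ is a positive multiple of $1-3\cos^2\theta$. The region where this is positive is the *band*.
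- The two circles in $\mathcal H_{\mathfrak p}$ where $u=0$ and $1-3\cos^2\theta=0$ are hyperbolic orbits. Any of these circles is denoted by $\hat\gamma$.
- There is a closed 1-form $\upsilon_\diamond$ with $\upsilon_\diamond(v)>0$ off the curves $\hat\gamma$.
- Let $\mathcal I$ be the compact set of points whose orbits miss the interior of $\mathcal H_0$. It lies in the union of the bands, the curves $\hat\gamma$, and finitely many disjoint flow boxes that lead from band to band.
- There are closed orbits $\gamma^{(z)}$ that cross $\mathcal H_0$, one of them $\gamma^{(z_0)}$, and integers $C_z$ such that $\sum C_z[\gamma^{(z)}]$ is dual to $[w]$. Each has a Thom form $w_z=\rho_zw$ with $\rho_z\ge0$, supported away from $\mathcal I$, the handles $\mathcal H_{\mathfrak p}$ and the flow boxes.

*Part 2*: Near each $\hat\gamma$, the formula for $v$ gives rotation invariant coordinates $p,q$ and positive functions $\lambda_1,\lambda_2$ with
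$$v(p)=\lambda_1p,\qquad v(q)=-\lambda_2q,\qquad 1-3\cos^2\theta=p+q+O(p^2+q^2).\tag{1.1}$$
Let $\mathsf d=\max(|p|,|q|)$ there, and extend $\mathsf d$ as a positive function to the rest of $Y$.

Choose a rotation invariant orthonormal frame $e_1$, $e_2=Je_1$ for $K^{-1}$ near $\hat\gamma$, and identify $Z=\xi_1e_1+\xi_2e_2$ with $\xi=\xi_1+i\xi_2$. Hyperbolicity allows the frame to be chosen so that, on $\hat\gamma$ and for constant $\xi$,
$$J[v,Z]=2(\nu_0\xi+\mu_0\bar\xi)\ \text{ modulo } v,\qquad \mu_0>|\nu_0|.\tag{1.2}$$

### b) The ech complex

Consider the sets of closed orbits, with multiplicities, whose total class is dual to $c_1(E)$. By [KLTII, Section 2], all of their orbits are hyperbolic, and only the curves $\hat\gamma$ can have multiplicity greater than 1. Let $\mathcal Z$ consist of those with all multiplicities equal to 1. It is exhausted by the finite sets $\mathcal Z^L$ of [KLTI, (2.3)].

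The ech complex is freely generated by $\hat{\mathcal Z}=\mathcal Z\times\mathbb Z$. The integer label records intersections with $\gamma^{(z_0)}$. The differential $\partial_{ech}$, and the endomorphisms that define the actions of $\mathbb U$ and $H_1(Y;\mathbb Z)/\text{torsion}$, preserve the span of $\hat{\mathcal Z}^L=\mathcal Z^L\times\mathbb Z$. They do not increase the label. See [KLTIII, Theorem 1.1].

Write $\mathbb Q^L$ for any one of three complexes: this span, its subcomplex with negative label, or the quotient.

### c) The Seiberg–Witten complex

*Part 1*: Fix $r>\pi$ and a 1-form $\mu$ whose norm in the perturbation space of [KM] is less than 1. An *instanton* is a path $(A,\psi=(\alpha,\beta))$ with limits $\mathfrak c_\pm$ as $s\to\pm\infty$ that obeys
$$\partial_sA+B_A-r(\psi^\dagger\tau\psi-i\hat a)+\tfrac12B_{A_K}-i{*d\mu}=0,\qquad \partial_s\psi+D_A\psi=0.\tag{1.3}$$
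Here $A$ is a connection on $E$, $B_A=*F_A$, and $A_K$ is the canonical connection on $K^{-1}$. A *solution* is a constant instanton.

Put $g=1-|\alpha|^2$. In a local frame put $\partial=\frac12(\nabla_1-i\nabla_2)$ and $\bar\partial=\frac12(\nabla_1+i\nabla_2)$. Then (1.3) reads
$$\begin{aligned}i(\partial_sA+B_A)(v)&=rg+r|\beta|^2+O(1),&(\partial_sA+B_A)(e_1+ie_2)&=-2r\bar\alpha\beta+O(1),\\ \partial_s\alpha+i\nabla_v\alpha&=2\partial\beta+O(\beta),&2\bar\partial\alpha&=i\nabla_v\beta-\partial_s\beta+O(\beta).\end{aligned}\tag{1.4}$$
The terms $O(1)$, and the coefficients of $\beta$ in $O(\beta)$, have bounded derivatives.

*Part 2*: Fix a connection $A_E$ that is flat, with trivial holonomy, on the supports of the forms $w_z$. Put
$$\mathrm W(A)=i\int(A-A_E)\wedge w,\qquad \mathrm M=r\int_Yg,\qquad \underline{\mathrm M}(s)=\int_{s-1}^{s+1}\mathrm M.$$
Since $[w]=c_1(\det\mathbb S)$, the Chern–Simons–Dirac functional is $-(r-\pi)\mathfrak b$, where
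$$\mathfrak b=\mathrm W-\frac{1}{r-\pi}\Big(r\int\psi^\dagger D_A\psi+\mathfrak h(A)\Big).\tag{1.5}$$
Here $\mathfrak h$ is $-\frac12\int(A-A_E)\wedge d(A-A_E)$ plus an affine function of $F_A$. It is gauge invariant, and the embedding $L^{3/2}_1\subset L^3$ gives $|\mathfrak h|\le c_0(1+\|B_A\|_{3/2}^2)$.

Along an instanton,
$$\dot{\mathfrak b}=\int_Ye,\qquad e=(r-\pi)^{-1}\big(|\partial_sA|^2+2r|\partial_s\psi|^2\big).$$
Put $\mathcal E=\mathfrak b(\mathfrak c_+)-\mathfrak b(\mathfrak c_-)$.

Let $\mathfrak f$ be the spectral flow of the extended Hessian from a fixed reference operator. An instanton has index $\iota=\mathfrak f(\mathfrak c_+)-\mathfrak f(\mathfrak c_-)$. The *level* $\ell=\mathfrak b-2\pi\mathfrak f$ is gauge invariant, and
$$\mathcal E=\ell(\mathfrak c_+)-\ell(\mathfrak c_-)+2\pi\iota.\tag{1.6}$$

*Part 3*: Call $(r,\mu,\mathfrak q)$ *admissible* if all solutions are nondegenerate and $\mathfrak q$ is an abstract perturbation that makes the instantons regular. It must vanish to second order on the solutions, and be sufficiently small in terms of $(r,\mu)$.

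Let $\mathcal Z_r$ be the finite set of gauge classes of solutions. Let $\hat{\mathcal Z}_r$ be the set of classes under gauge transformations of degree 0 on $\gamma^{(z_0)}$. The perturbation is monotone, so [KM, Chapter 29] defines a differential $\partial^*_{SW}$ on the span of $\hat{\mathcal Z}_r$, together with endomorphisms for $\mathbb U$ and $H_1$. Each sends $\mathfrak c_+$ to a signed count of limits $\mathfrak c_-$.

Let $\mathrm X$ be the winding number of $\alpha$ along $\gamma^{(z_0)}$. Write $\mathbb Q_r$ for the whole complex, its part where $\mathrm X<0$, or the quotient. The corresponding groups are $H^\infty_{SW}$, $H^-_{SW}$ and $H^+_{SW}$.

**Proposition 1.1**: *There exists $\kappa$ such that the following hold for admissible data with $r\ge\kappa$.*

- *Every solution has $|\alpha|\ge\frac34$ on $\gamma^{(z_0)}$. Thus $\mathrm X$ is defined, and identifies $\hat{\mathcal Z}_r$ with $\mathcal Z_r\times\mathbb Z$.*
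- *The differential and the endomorphisms do not increase $\mathrm X$.*
- *Any two such data sets are related by a continuation map that does not increase $\mathrm X$. It induces canonical isomorphisms of the three groups. These respect the gradings, the module structures and the long exact sequence.*

### d) The main theorem

**Theorem 1.2**: *There exists $L_*$, and for each $L\ge L_*$ there exists $L'\ge L$, with the following property. Take admissible data with $r$ sufficiently large. There is an injective map of principal $\mathbb Z$-bundles $\hat\Phi^r:\hat{\mathcal Z}^{L'}\to\hat{\mathcal Z}_r$ whose linear extension $\mathbb L^r$ is as follows.*

- *It reverses the sign of relative degrees.*
- *It induces monomorphisms $\mathbb Q^{L'}\to\mathbb Q_r$ in all three versions.*
- *It intertwines $\partial_{ech}$ with $\partial^*_{SW}$, and it intertwines the endomorphisms for $\mathbb U$ and $H_1$.*
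- *If $\varsigma\in\mathbb Q^L$ and $\mathbb L^r\varsigma$ is a boundary in $\mathbb Q_r$, then $\varsigma$ is a boundary in $\mathbb Q^{L'}$.*
- *Every class in the homology of $\mathbb Q_r$ is represented in $\mathbb L^r(\mathbb Q^L)$.*

*For two such data sets, the continuation map can be chosen to intertwine the two versions of $\mathbb L^r$.*

In [KLTIV] the fifth item is stated for a given finitely generated subgroup, on which $L_*$ may depend. Both results are proved in Section 5.

### e) What is taken from earlier work

*Part 1*: The first input consists of Taubes's pointwise estimates [T4, Lemmas 2.3, 3.1, 3.6 and 3.7]. An instanton with $\mathcal E\le r^{1/4}$ obeys
$$|\alpha|\le1+c_0r^{-1},\quad r|\beta|^2\le c_0(g+c_0r^{-1}),\quad|\nabla\alpha|\le c_0r^{1/2},\quad|\nabla\beta|\le c_0.\tag{1.7}$$
With $\mathcal K=1+\sup|\underline{\mathrm M}|$, it also obeys
$$|\partial_sA-B_A|\le r(1+c_0\mathcal K^{1/2}r^{-1/2})g+c_0.\tag{1.8}$$
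A solution obeys in addition
$$|\nabla\alpha|^2+r|\nabla\beta|^2\le c_0(rg+c_0),\qquad|\nabla^k\alpha|+r^{1/2}|\nabla^k\beta|\le c_kr^{k/2}.\tag{1.9}$$

Now take solutions with $r\to\infty$, restrict them to discs normal to $v$ at chosen points, and dilate by $r^{1/2}$. By [TW, Lemma 6.1], a subsequence converges modulo gauge to a *vortex* on $\mathbb C$. This is a pair with $*F_A=-ig$, $\bar\partial\alpha=0$ and $|\alpha|\le1$. Such a limit is called a *blow-up*.

*Part 2*: The second input is the dictionary, from Theorem 1.1 of each of [T2], [T3] and [T4], Theorems 4.2 and 4.3 of [T1], and [T5].

**Theorem 1.3** (Taubes): *Assume that the flow (4.1) has no periodic orbit when $m\ge2$.*

- *Given $L$, for large $r$ there is an injection $\Phi^r:\mathcal Z^L\to\mathcal Z_r$. It is continuous in $(r,\mu)$ and compatible with increasing $L$. Its image is nondegenerate and has $\mathrm M$ bounded in terms of $L$. It matches spectral flow with the ech index in each relative homology class.*
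- *Given $\mathrm E$, there is $L$ such that for large $r$ this image contains every solution with $\mathrm M\le\mathrm E$.*
- *Given $L$ and a sufficiently large $\mathrm E$, take $r$ large. Consider the instantons that have $\mathfrak c_+\in\Phi^r(\mathcal Z^L)$ and obey $\mathcal E\le\mathrm E$ and $\sup\underline{\mathrm M}\le\mathrm E$. The nonconstant ones have positive index. Those of index 1 are regular and correspond bijectively to the curves counted by $\partial_{ech}$, with the same signs, relative classes and intersection numbers. Those of index at most 2 that meet the point condition for $\mathbb U$ correspond in the same way to the curves counted by $\mathbb U$.*

These results and the estimates in Part 1 are published for contact forms, and in [LT] for mapping tori, where $w$ is not exact. I use them for $(\hat a,w)$, as [KLTIV] does, and I do not rewrite their proofs. Their analysis uses $dw=0$, $*\hat a=w$, $|\hat a|=1$, nondegeneracy of the relevant orbits, and the stated energy bounds.

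On the ech side, the proofs use the fact that a nontrivial broken curve has positive index, and is unbroken when the index is 1. For the present $J$ this rests on [KLTII, Propositions 3.1–3.4] and [KLTIII, Section 8].

Theorem 1.3 gives no bound for $\mathcal E$, $\mathrm M$ or $\mathfrak f$ on a general solution or instanton, and no filtration. The rest of this paper supplies these and verifies the assumption on (4.1).

## 2. A priori bounds for instantons

Fix a smooth non-decreasing function $\wp$ that is 0 on $[0,\frac19]$ and 1 on $[\frac14,\infty)$, and evaluate it at $|\alpha|^2$. Define $\hat A=A-i\wp|\alpha|^{-2}\operatorname{Im}(\bar\alpha\nabla\alpha)$. The *vorticity* is
$$\Omega=iF_{\hat A}=(1-\wp)\,iF_A-i\wp'\,\nabla\bar\alpha\wedge\nabla\alpha.$$
It is closed, represents $2\pi c_1(E)$, and is supported in $V=\{|\alpha|\le\frac12\}$. Put
$$\varrho=r(1-\wp)+\wp'|\partial\alpha|^2,\qquad\mathrm X_z=\frac i{2\pi}\int_Y(\hat A-A_E)\wedge w_z,\qquad\mathrm X_{\mathbb S}=\sum C_z\mathrm X_z.$$

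**Proposition 2.1**: *There exists $\kappa$ such that the following hold when $r\ge\kappa$.*

- *Every solution has $\mathrm M\le\kappa(1+r\operatorname{vol}V)$ and $\kappa^{-1}\mathrm M-\kappa\le\mathfrak b-2\pi\mathrm X_{\mathbb S}\le\kappa(1+|\mathrm M|)$.*
- *If an instanton has $\mathcal E\le r^{1/4}$, then $\mathrm X_{\mathbb S}$ varies along it by at most $\kappa\mathcal E$, and $\mathcal K\le\kappa(1+|\mathrm M(\mathfrak c_+)|+\mathcal E)$.*
- *If in addition $\mathrm M(\mathfrak c_+)\le r^{1/4}$, then $\mathrm X(\mathfrak c_-)\le\mathrm X(\mathfrak c_+)$.*

The proof is in Section 2c. All instantons in this section have $\mathcal E\le r^{1/4}$.

### a) A pointwise inequality

**Lemma 2.2**: *Let $\eta$ be a unit covector on $Y$ with $\epsilon=\eta(v)\ge c_0r^{-1/2}$. On each slice $\{s\}\times Y$,*
$$*(\eta\wedge\Omega)\ge c_0^{-1}\epsilon\varrho-c_0\epsilon^{-1}e-c_0r^{-1}\epsilon^{-3}.\tag{2.1}$$
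*Moreover $|\Omega|\le c_0(\varrho+e+1)$, $\varrho\le c_0r$, and $\Omega(\partial_s,v)\ge-c_0(\mathcal Kr)^{1/2}$.*

***Proof of Lemma 2.2***: By (1.4) and (1.7), both $\bar\partial\alpha$ and $\partial_s\alpha+i\nabla_v\alpha$ are bounded. Also $g\ge c_0^{-1}$ where $\wp<1$. Hence
$$\Omega(e_1,e_2)=(1-\wp)\,iB_A(v)+2\wp'(|\partial\alpha|^2-|\bar\partial\alpha|^2)\ge c_0^{-1}\varrho-c_0(e+\wp'),$$
$$|\Omega(v,e_j)|\le c_0(1-\wp)(r^{1/2}+|\partial_sA|)+c_0\wp'(|\partial\alpha|+1)(|\partial_s\alpha|+1).$$
By the arithmetic-geometric mean inequality, the second line is at most a small multiple of $\epsilon\varrho$ plus $c_0\epsilon^{-1}(e+\wp')$.

Since $1-\wp$ is non-negative with bounded second derivative, $\wp'\le c_0(1-\wp)^{1/2}$. So $c_0\epsilon^{-1}\wp'$ is at most a small multiple of $\epsilon r(1-\wp)$ plus $c_0r^{-1}\epsilon^{-3}$. This proves (2.1). The two upper bounds follow from the same formulas and their $\partial_s$ analogs.

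Finally,
$$\Omega(\partial_s,v)=(1-\wp)\,i\partial_sA(v)+2\wp'\operatorname{Im}(\overline{\partial_s\alpha}\,\nabla_v\alpha).$$
The last term is at least $-c_0$, because $\nabla_v\alpha=i\partial_s\alpha+O(1)$. The first equation of (1.4) and (1.8) give $i\partial_sA(v)\ge-c_0(\mathcal Kr)^{1/2}$. ∎

### b) Vortices on orbits that meet $\mathcal H_0$

**Lemma 2.3**: *Let $U$ be a compact set disjoint from $\mathcal I$. There exists $\kappa_U$ such that $r\operatorname{vol}(V\cap(\mathbb R\times U))\le\kappa_U\mathcal E$ when $r\ge\kappa_U$. For a solution, $V\cap U$ is empty.*

***Proof of Lemma 2.3***: Finitely many translates of $\mathcal H_0$ by the flow cover $U$. They are foliated by spheres $S$ that are uniformly transverse to $v$ and on which $E$ has degree 0.

Apply (2.1) to the conormal of $S$. Use a version of $\wp$ that is 0 for $|\alpha|\le\frac35$ and 1 for $|\alpha|\ge\frac34$. The integral of its vorticity over $S$ is zero, so
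$$r\operatorname{area}\big(S\cap\{|\alpha|\le\tfrac35\}\big)\le c_U\int_Se+c_Ur^{-1}.$$
If $S$ meets $V$, then the left side is at least $c_U^{-1}$, because $|\nabla\alpha|\le c_0r^{1/2}$. The last term can then be absorbed.

Thus $r\operatorname{area}(S\cap V)\le c_U\int_Se$ in every case, and $S\cap V$ is empty if $e=0$. Integrate over the spheres and over $s$. ∎

In particular, on a solution $\mathrm X_z$ is the winding number of $\alpha$ along $\gamma^{(z)}$.

### c) Proof of Proposition 2.1

*Step 1*: The derivative of $\mathrm X_z$ is $\frac1{2\pi}\int_Y\rho_z\,\Omega(\partial_s,v)$, and the integrand is supported in $V$. Lemmas 2.2 and 2.3 give
$$\int_{\mathbb R}|\dot{\mathrm X}_z|\le c_0\mathcal E,\qquad\mathrm X_z(\mathfrak c_+)-\mathrm X_z(\mathfrak c_-)\ge-c_0(\mathcal K/r)^{1/2}\mathcal E.\tag{2.2}$$

*Step 2*: Let $\chi(s)$ be a bump function that is 1 on an interval of length 2 and is supported within distance 1 of it. The Weitzenböck formula and (1.7) give $\nabla^*\nabla\alpha=rg\alpha+O(1)$ on $\mathbb R\times Y$. Hence $\int\chi|\nabla\alpha|^2\le c_0\mathcal K$.

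By (1.4), $iF_A\wedge(ds\wedge\hat a+w)$ is $rg+O(1)$ times the volume form. Also $iF_A-\Omega$ has a primitive that is bounded by $c_0|\nabla\alpha|$. Integrate by parts and use Lemma 2.2 to get
$$\int\chi\,\mathrm M\le c_0\int\chi\varrho+c_0(\mathcal E+\mathcal K^{1/2}).\tag{2.3}$$
For a solution this gives $\mathrm M\le c_0(1+r\operatorname{vol}V)$.

*Step 3*: Write $w-\sum C_zw_z=d\lambda$. On each $\mathcal H_{\mathfrak p}$ the form $\lambda-a$ is exact, so $\lambda$ can be chosen with $\lambda(v)>0$ on the curves $\hat\gamma$. After adding a large multiple of $\upsilon_\diamond$, this holds everywhere. Then (2.1) and Stokes's theorem give
$$c_0^{-1}\int_Y\varrho-c_0(1+\dot{\mathfrak b})\le\int_Y\lambda\wedge\Omega=\mathrm W(\hat A)-2\pi\mathrm X_{\mathbb S}+\text{constant}.\tag{2.4}$$

*Step 4*: By (1.4) and (1.7), $|B_A|\le|\partial_sA|+c_0(r|g|+1)$. Therefore
$$|\mathfrak h|\le c_0\big(1+r\dot{\mathfrak b}+r^{2/3}|\mathrm M|^{4/3}\big).\tag{2.5}$$
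Both $\int\psi^\dagger D_A\psi$ and $\mathrm W(A)-\mathrm W(\hat A)$ are bounded by $c_0(1+\|\partial_s\psi\|_2)$. So (1.5) shows that
$$|\mathfrak b-\mathrm W(\hat A)|\le c_0(1+\dot{\mathfrak b})+c_0r^{-1/3}|\mathrm M|^{4/3}.$$

The last term is absorbed as follows. The integral of $\upsilon_\diamond\wedge F_A$ is topological, so (1.4) gives
$$\int_Y\upsilon_\diamond(v)\,g\le c_0r^{-1/2}(1+\dot{\mathfrak b})^{1/2}.$$
The function $\upsilon_\diamond(v)$ is positive almost everywhere. So for each $\varepsilon>0$ there is $\delta>0$ such that $|\mathrm M|\le\varepsilon^3r$ whenever $1+\dot{\mathfrak b}\le\delta r$. At all other times, $r^{-1/3}|\mathrm M|^{4/3}\le c_0r\le c_0\delta^{-1}(1+\dot{\mathfrak b})$. Thus
$$|\mathfrak b-\mathrm W(\hat A)|\le c_0\varepsilon|\mathrm M|+c_\varepsilon(1+\dot{\mathfrak b}).\tag{2.6}$$

*Step 5*: Combine (2.3), (2.4) and (2.6) with $\varepsilon$ small. The result is
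$$c_0^{-1}\mathcal K\le\sup_s(\mathfrak b-2\pi\mathrm X_{\mathbb S})+c_0(1+\mathcal E).$$
For a solution this is the lower bound in the first bullet. The upper bound follows from (2.4) and (2.6), since $\int|\Omega|\le c_0r\operatorname{vol}V\le c_0(1+|\mathrm M|)$.

For an instanton, $\mathfrak b$ is non-decreasing, so (2.2) bounds the supremum by its value at $\mathfrak c_+$ plus $c_0\mathcal E$. This proves the second bullet.

In the situation of the third bullet, $(\mathcal K/r)^{1/2}\mathcal E\le c_0r^{-1/8}$. By (2.2), the integer $\mathrm X(\mathfrak c_+)-\mathrm X(\mathfrak c_-)$ is then greater than $-1$. ∎

## 3. Solutions on Y

### a) The zero locus of $\alpha$

**Lemma 3.1**: *There exists $\kappa$ such that every solution with $r\ge\kappa$ is as follows. Call the components of $\{\mathsf d\le\kappa r^{-1/2}\}$ the cores, and let $\Gamma$ be the zero locus of $\alpha$ outside them.*

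- *No blow-up has $\alpha\equiv0$. A blow-up at points with $r^{1/2}\mathsf d\to\infty$ has $|\alpha|\to1$ at infinity and has at most one zero, counting multiplicity.*
- *Outside the cores, $\{|\alpha|\le\frac34\}$ is a tube of radius $O(r^{-1/2})$ about $\Gamma$, and $|\partial\alpha|\ge c_0^{-1}r^{1/2}$ on it. The unit tangent to $\Gamma$ is $v+O(r^{-1/2})$.*
- *In $\mathcal H_{\mathfrak p}$, the curve $\Gamma$ lies in the band and $u$ increases along it. It meets each sphere with $|u|\ge c_0r^{-1/2}$ exactly once.*
- *Near each $\hat\gamma$, the part of $\Gamma$ where $a\le\mathsf d\le b$ has at most two components, and its length is at most $c_0(1+\ln(b/a))$. The rest of $\Gamma$ has bounded length.*
- $\mathrm M\le c_0\ln r$.

***Proof of Lemma 3.1***: There are four steps.

*Step 1*: A vortex with $\inf|\alpha|>0$ has $|\alpha|\equiv1$, since $\ln|\alpha|$ is then bounded and superharmonic. By compactness, for each $\delta>0$ there is $R_\delta$ such that
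$$\text{if }|\alpha(x)|\le1-\delta,\text{ then }|\alpha|\le\delta\text{ somewhere within }R_\delta r^{-1/2}\text{ of }x.\tag{3.1}$$
Also $|\nabla_v\alpha|\le c_0$. So there is a fixed $t_0>0$ such that $|\alpha|$ changes by at most $\frac18$ along an orbit segment of length $t_0$. This has two consequences.

First, every point of $V$ is within $c_0r^{-1/2}$ of a point whose orbit stays in $V$ for $|t|\le t_0$. Thus every point of $V$ lies on a pseudo-orbit in $V$ with jumps of size $c_0r^{-1/2}$.

Second, suppose that a blow-up has $|\alpha|\to1$ at infinity. Flowing the base points for a bounded time preserves this property and the number of zeros. Indeed, over time $t_0$ the section stays away from zero on large circles, so its degree there is unchanged.

*Step 2*: By Lemma 2.3, $V$ lies in any given neighborhood of $\mathcal I$ when $r$ is large. Near $\hat\gamma$, the set $\mathcal I$ lies in the quadrant $p,q\ge0$, because by (1.1) every other orbit enters the region where $1-3\cos^2\theta<0$.

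Suppose that a point of $V$ near $\hat\gamma$ has $p<-Cr^{-1/2}$ with $C$ large. Along its forward pseudo-orbit, $-p$ grows geometrically. The pseudo-orbit therefore reaches a fixed compact set disjoint from $\mathcal I$, which is impossible. The same argument, run backwards, applies to $q$. So $p,q\ge-c_0r^{-1/2}$ on $V$.

It follows that no blow-up has $\alpha\equiv0$. It also follows that $1-3\cos^2\theta\ge c_0^{-1}\mathsf d$ on the part of $V\cap\mathcal H_{\mathfrak p}$ where $\mathsf d\ge c_0r^{-1/2}$.

*Step 3*: Let $S\subset\mathcal H_{\mathfrak p}$ be a sphere with $|u|\ge Cr^{-1/2}$. On $S\cap V$, the number $\epsilon$ in (2.1) is comparable to $1-3\cos^2\theta$, and so is at least $c_0^{-1}Cr^{-1/2}$. Thus the negative part of $\Omega|_S$ has integral at most
$$c_0\int_{\epsilon\ge c_0^{-1}Cr^{-1/2}}r^{-1}\epsilon^{-3}\,d\epsilon\le c_0C^{-2}.$$
Its positive part therefore has integral at most $2\pi+c_0C^{-2}$.

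Now blow up at points of $V\cap\mathcal H_{\mathfrak p}$ with $r^{1/2}|u|\to\infty$. For fixed $R$, the normal disc of radius $Rr^{-1/2}$ flows onto the sphere through its center in a time that tends to zero. Since $|\Omega(v,\cdot)|\le c_0r^{1/2}$, the flux lost on the way tends to zero.

So the blow-up has total vorticity at most $2\pi$. Its vorticity is non-negative, and each point with $|\alpha|\le\frac14$ has a definite amount nearby. With (3.1), this shows that $|\alpha|\to1$ at infinity and that there is at most one zero.

Any sequence in $V$ with $r^{1/2}\mathsf d\to\infty$ flows in bounded time to points of a handle $\mathcal H_{\mathfrak p}$ with $r^{1/2}|u|\to\infty$. Step 1 now gives the first bullet.

*Step 4*: The second bullet follows for large $\kappa$ by comparison with the one-zero vortex, using $|\bar\partial\alpha|+|\nabla_v\alpha|\le c_0$. Step 2 then shows that $u$ increases along $\Gamma$. Every crossing of a sphere is positive and $E$ has degree 1, so the third bullet holds.

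Along $\Gamma$ one has $\dot p=\lambda_1p+O(r^{-1/2})$ and $\dot q=-\lambda_2q+O(r^{-1/2})$. So each arc of $\Gamma$ near $\hat\gamma$ leaves the neighborhood at an exponential rate, forwards or backwards. With the third bullet, this gives the fourth.

Hence $\operatorname{vol}V\le c_0r^{-1}\ln r$, and Proposition 2.1 bounds $\mathrm M$. ∎

### b) The spectral flow

**Proposition 3.2**: *There exists $\kappa$ such that every solution with $r\ge\kappa$ has $|\mathfrak f-\mathrm X_{\mathbb S}|\le\kappa$.*

The proof is in the Appendix. With Proposition 2.1 and Lemma 3.1, it shows that every solution obeys
$$c_0^{-1}\mathrm M-c_0\le\ell\le c_0(1+|\mathrm M|),\qquad -c_0\le\ell\le c_0\ln r.\tag{3.2}$$

## 4. Periodic vortices

The facts in this paragraph are from [T2, Section 2]. The vortices with $\int g=2\pi m$ form a Kähler manifold $\mathfrak C_m$. The power sums $\sigma_k=\sum z_j^k$ of the zeros, $1\le k\le m$, are holomorphic coordinates. A tangent vector is an $L^2$ pair $\mathfrak v=(x,y)$ with
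$$\partial x+2^{-1/2}\bar\alpha y=0,\qquad\bar\partial y+2^{-1/2}\alpha x=0,\qquad\|\mathfrak v\|^2=\tfrac1\pi\int(|x|^2+|y|^2).$$
It moves a simple zero with velocity $\dot z_j=-y(z_j)/\partial\alpha(z_j)$. The flow attached to $\hat\gamma$ is
$$\tfrac i2\dot{\mathfrak c}+\nabla^{1,0}\big(\nu_0\rho+\mu_0\operatorname{Re}\sigma_2\big)=0.\tag{4.1}$$
Here $\rho=\frac1{2\pi}\int|z|^2g$ is the moment map for rotations of $\mathbb C$. For $m=1$ the flow is $\frac i2\dot z+\nu_0z+\mu_0\bar z=0$.

**Proposition 4.1**: *The flow (4.1) has no periodic orbit when $m\ge2$.*

The proof uses the following comparison with the flat metric.

**Lemma 4.2**: *At a vortex with simple zeros, $\|\mathfrak v\|^2\le\sum|\dot z_j|^2$.*

***Proof of Lemma 4.2***: Put $\varphi=\ln|\alpha|^2$ and $h=e^\varphi-1-\varphi\ge0$. Since $\partial\bar\partial\varphi=-\frac12g+\pi\sum\delta_{z_j}$,
$$\bar\partial h=-g\,\bar\partial\varphi,\qquad\partial\bar\partial h=\tfrac12g^2+e^\varphi|\partial\varphi|^2-\pi\sum\delta_{z_j}.$$
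For compactly supported $k$, integration by parts gives
$$\int\Big(2\operatorname{Re}(\bar k\,\bar\partial h\,\partial k)+|k|^2\partial\bar\partial h\Big)=\int h\,(|\bar\partial k|^2-|\partial k|^2).$$
Put $x=gk$, expand $|\partial x|^2$, and use $e^{-\varphi}g^2-h=e^{-\varphi}-1+\varphi$. The result is
$$\int\big(\tfrac12|x|^2+e^{-\varphi}|\partial x|^2\big)-\pi\sum|x(z_j)|^2=\int\Big((e^{-\varphi}-1+\varphi)|\partial k|^2+h|\bar\partial k|^2\Big)\ge0.$$
Apply this to cutoffs of the first component of $\mathfrak v$. Since $|y|^2=2e^{-\varphi}|\partial x|^2$, it yields $2\sum|x(z_j)|^2\le\|\mathfrak v\|^2$.

Away from the zeros, $\bar\partial(\bar xy/\alpha)=-2^{-1/2}(|x|^2+|y|^2)$. Taking residues gives Samols's formula
$$\|\mathfrak v\|^2=-2^{1/2}\sum\overline{x(z_j)}\,\dot z_j.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

***Proof of Proposition 4.1***: The dual form of Lemma 4.2 gives $|d\sigma_2|^2\ge4\sum|z_j|^2\ge4|\sigma_2|$. By continuity this holds on all of $\mathfrak C_m$. Equation (4.1) gives $\frac i2\dot\sigma_2+2\nu_0\sigma_2+\frac12\mu_0|d\sigma_2|^2=0$. Hence
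$$\tfrac d{dt}\operatorname{Im}\sigma_2=\mu_0|d\sigma_2|^2+4\nu_0\operatorname{Re}\sigma_2\ge(\mu_0-|\nu_0|)\,|d\sigma_2|^2.$$
This is positive, because $\sigma_2$ is a coordinate when $m\ge2$. ∎

So Theorem 1.3 applies. Define $\hat\Phi^r$ to send $(\Theta,k)$ to the lift of $\Phi^r(\Theta)$ that has $\mathrm X=k$.

## 5. Proofs of Proposition 1.1 and Theorem 1.2

### a) Short continuation steps

A *trajectory* solves the version of (1.3) defined by a path of data $(r(s),\mu(s),\mathfrak q(s))$ with admissible ends. Constant paths are allowed.

**Lemma 5.1**: *There exist $\kappa$, and $\kappa_L$ for each $L$, with the following property. Fix $(r_0,\mu_0')$ with $r_0\ge\kappa$. Consider paths that stay sufficiently close to $(r_0,\mu_0',0)$ and have sufficiently small length and speed.*

- *Every trajectory of index at most 2 has $\mathrm X(\mathfrak c_-)\le\mathrm X(\mathfrak c_+)$.*
- *Suppose that $(r,\mu)$ moves along a segment, and that the path is constant outside $[0,1]$. Then every trajectory of index 0 has*
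$$\ell(\mathfrak c_-)\le\ell(\mathfrak c_+)+r_0^{-5/4}|\Delta r|+r_0^{-1/2}\|\Delta\mu\|+c(r_0)\|\mathfrak q\|_{C^1}.$$
- *Suppose that $r_0\ge\kappa_L$. For a constant path, $\mathbb L^r$ on $\mathbb Q^L$ intertwines the differentials and the endomorphisms. For a path as in the second bullet, the continuation map intertwines the two versions of $\mathbb L^r$ on $\mathbb Q^L$.*

***Proof of Lemma 5.1***: Suppose that an assertion fails for a sequence of paths that shrink to $(r_0,\mu_0',0)$.

Along a trajectory, the derivative of the perturbed function $\mathfrak b$ is $\int_Ye$ plus the derivative of $\mathfrak b$ in the parameters. By (1.5) and the Weitzenböck formula, the latter is at most $c(r_0)(1+\int_Ye)$ times the speed of the path. So (1.6) and (3.2) give $\int e\le c_0\ln r_0$.

By the compactness theorems of [KM], a subsequence converges to a finite chain of instantons for $(r_0,\mu_0')$, with total $\mathcal E$ at most $c_0\ln r_0$. If some solutions are degenerate, the pieces still have limits, by the Łojasiewicz–Simon inequality. Consecutive limits then lie in one component of the solution set, on which $\mathrm X$ is constant. The last bullets of Proposition 2.1 and Lemma 3.1 apply to each piece. This proves the first bullet.

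If the second bullet fails, then $\ell(\mathfrak c_-)>\ell(\mathfrak c_+)$, which forces $\int e\to0$. So on $[0,1]$ the trajectories converge to a solution. At a solution, (1.5), (2.5) and Lemma 3.1 give
$$|\partial_r\mathfrak b|=(r-\pi)^{-2}|\mathfrak h|\le c_0r^{-4/3}(\ln r)^{4/3},\qquad|\partial_\mu\mathfrak b|\le c_0r^{-1}\ln r.$$
Integrating over $[0,1]$ proves the inequality after all.

For the third bullet, take $\mathfrak c_+\in\hat\Phi^r(\hat{\mathcal Z}^L)$. Then (1.6) and (3.2) bound the total $\mathcal E$ in terms of $L$ alone. By Proposition 2.1, the function $\mathfrak b-2\pi\mathrm X_{\mathbb S}$ is bounded above, in terms of $L$, at every solution in the chain. Hence so is $\mathrm M$ at these solutions, and so is $\underline{\mathrm M}$ on every piece.

Theorem 1.3 now applies to the whole chain. Its solutions are nondegenerate and its nonconstant pieces have positive index. There are three cases.

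- In index 0 the limit is constant. The implicit function theorem gives exactly one nearby trajectory. It has sign $+1$ and joins the two images of the same element of $\hat{\mathcal Z}^L$.
- In index 1 the limit is a single regular instanton.
- In index 2, with the point condition, the limit is again a single regular instanton.

Regular instantons persist uniquely under small perturbations, so the counts are those given by Theorem 1.3. ∎

### b) Proof of Proposition 1.1

The first bullet follows from Lemma 2.3 and (3.1). The second is the first bullet of Lemma 5.1 for constant paths.

Given two data sets, join their pairs $(r,\mu)$ by a segment. Cover it by finitely many of the neighborhoods in Lemma 5.1. Subdivide it accordingly, and choose admissible data very near the division points, with very small $\mathfrak q$. Let $\mathcal C$ be the composite of the resulting continuation maps.

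Within one neighborhood, the continuation maps and the homotopies of [KM, Chapters 25 and 26] all count trajectories of index at most 2. These include the homotopies for composition and for commuting with $\mathbb U$ and $H_1$. None of them increases $\mathrm X$. So $\mathcal C$ is a filtered homotopy equivalence that respects the module structures. The set of pairs $(r,\mu)$ is convex, so subdividing a homotopy of paths shows that the induced isomorphisms are canonical. ∎

The function $r^{-5/4}$ is integrable at infinity. So when $\kappa$ is large, the second bullet of Lemma 5.1 also shows that
$$\mathcal C\text{ raises }\ell\text{ by at most }1.\tag{5.1}$$

### c) Proof of Theorem 1.2

For any $L'$ and large $r$, the first two bullets follow from Theorem 1.3 and the definition of $\hat\Phi^r$. The third bullet and the final assertion follow from Lemma 5.1.

Fix one admissible data set with $r_*\ge\kappa$. It has finitely many solutions modulo gauge, so $\ell$ is bounded on its entire complex. By (5.1) and (3.2), the image of $\mathcal C:\mathbb Q_{r_*}\to\mathbb Q_r$ involves only generators with $\mathrm M$ bounded independently of $r$. Theorem 1.3 then gives $L_*$ such that this image lies in $\mathbb L^r(\mathbb Q^{L_*})$ for all large $r$. Since $\mathcal C$ is onto in homology, the fifth bullet follows.

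Now fix $L\ge L_*$ and one admissible data set with $r_1\ge\kappa_L$. The same argument gives $L'\ge L$ such that $\mathcal C(\mathbb Q_{r_1})\subset\mathbb L^r(\mathbb Q^{L'})$ for all large $r$.

Let $\varsigma\in\mathbb Q^L$, and suppose that $\mathbb L^r\varsigma=\mathcal C\,\mathbb L^{r_1}\varsigma$ is a boundary. Then $\varsigma$ is a cycle. Since $\mathcal C$ is injective in homology, $\mathbb L^{r_1}\varsigma=\partial^*_{SW}\mathfrak z$ for some $\mathfrak z$. Write $\mathcal C\mathfrak z=\mathbb L^r\varsigma'$ with $\varsigma'\in\mathbb Q^{L'}$. The map $\mathbb L^r$ is an injective chain map, so $\varsigma=\partial_{ech}\varsigma'$. This is the fourth bullet. ∎

## Appendix: The proof of Proposition 3.2

Fix a solution $(A,\psi)$. Section A gives estimates for the Hessian. Section B deforms the spinor, at bounded cost in spectral flow, to one that vanishes nowhere. Section C controls the homotopy class of the result.

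## A. The operator

*Part 1*: The extended Hessian acts on $\mathbb V=iT^*Y\oplus\mathbb S\oplus i\mathbb R$. It is the case $\Psi=(2r)^{1/2}\psi$ of
$$\mathfrak L_{A,\Psi}=\mathcal D_A+\mathfrak m(\Psi),\qquad\mathcal D_A(b,\eta,\phi)=(*db-d\phi,\ D_A\eta,\ {*d*}b).$$
Here $\mathfrak m(\Psi)$ is the symmetric endomorphism that exchanges forms and spinors and sends $(b,\phi)$ to $(\operatorname{cl}(b)+\phi)\Psi$.

The Clifford relations show that $\mathfrak m(\Psi)^2=|\Psi|^2$, and that $\mathfrak m(\Psi)$ anticommutes with the symbol $\mathfrak s$ of $\mathcal D_A$. Hence
$$\mathfrak L_{A,\Psi}^2=\nabla^*\nabla+|\Psi|^2-\operatorname{cl}(B_A)+\sum_j\mathfrak s(e^j)\,\mathfrak m(\nabla_j\Psi)+O(1).\tag{A.1}$$
If $\Psi$ vanishes nowhere, then $\mathfrak L_{A,t\Psi}$ is invertible for large $t$. The value of $\mathfrak f$ there depends only on the homotopy class of $\Psi$ among nowhere zero sections. Call it $\operatorname{gr}(\Psi)$.

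*Part 2*: Split $\mathbb V=\mathbb V_0\oplus\mathbb V_1$, where $\mathbb V_0$ consists of $E$ and the 1-forms orthogonal to $\hat a$. Write elements of $\mathbb V_0$ as $(x,y)$, with $x=b(e_1+ie_2)$. For $\Psi=(\Psi_0,\Psi_1)$,
$$\mathfrak L_{A,\Psi}=\begin{pmatrix}i\nabla_v&\vartheta^\dagger\\ \vartheta&-i\nabla_v\end{pmatrix}+\mathfrak m(0,\Psi_1)+O(1),\qquad\vartheta(x,y)=(2\partial x+\bar\Psi_0y,\ 2\bar\partial y+\Psi_0x).\tag{A.2}$$
The term $\mathfrak m(0,\Psi_1)$ preserves the splitting. It acts on $\mathbb V_0$ by $(x,y)\mapsto(\bar y\Psi_1,\bar x\Psi_1)$.

For $N\ge1$, let $L_N$ be the operator with $\Psi=(N(2r)^{1/2}\alpha,0)$.

**Lemma A.1**: *There are numbers $k(N)\ge c_0^{-1}$ with $k(N)\to\infty$ such that, for $N$ in any bounded range, large $r$ and $f=f_0+f_1$,*
$$\|L_Nf\|^2\ge\|\nabla f\|^2+2N^2r\|\alpha f\|^2-c_0Nr\|f\|^2,\tag{A.3}$$
$$\|L_Nf\|^2\ge\tfrac12\|\nabla_vf_0\|^2+\tfrac12\|\vartheta f_0\|^2+k(N)r\|f_1\|^2-c_0N^2\|f\|^2.\tag{A.4}$$
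*If $f$ is supported where $g\le c_0^{-1}$, then $\|L_Nf\|^2\ge r\|f\|^2$.*

***Proof of Lemma A.1***: The first and last assertions follow from (A.1) and (1.9).

On the $\mathbb V_1$ diagonal block of (A.1), the curvature contributes $rg+O(1)\ge-c_0$ on $EK^{-1}$. The only derivative of $\alpha$ that appears in this block is $\bar\partial\alpha=O(1)$. So
$$\|L_Nf_1\|^2\ge\|\nabla f_1\|^2+2N^2r\|\alpha f_1\|^2-c_0Nr^{1/2}\|f_1\|^2.$$
The blow-ups form a compact family of nonzero holomorphic sections. So on the unit ball, the lowest Neumann eigenvalue of $\frac12d^*d+2N^2|\alpha|^2$ is uniformly positive over this family, and it tends uniformly to infinity with $N$. Cover $Y$ by balls of radius $r^{-1/2}$ with bounded overlap, and use Kato's inequality. The result is
$$\|L_Nf_1\|^2\ge\tfrac12\|\nabla f_1\|^2+2k(N)r\|f_1\|^2.$$

The zeroth order off-diagonal terms in (A.1) involve only $F_A(v,\cdot)$, $Nr^{1/2}\nabla_v\alpha$ and $Nr^{1/2}\alpha$. These are all $O(Nr^{1/2})$. After an integration by parts,
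$$|\langle L_Nf_0,L_Nf_1\rangle|\le c_0N\|f_0\|\big(r^{1/2}\|f_1\|+\|\nabla f_1\|\big).$$
Absorb this term, and use (A.2) to bound $\|L_Nf_0\|$ from below. ∎

## B. Deforming the spinor

### a) The path

Extend the sections $e_1\otimes e_1$ from Section 1a to a unit section $\mathsf m$ of $K^{-2}$ near $\mathcal I$, rotation invariant on the handles $\mathcal H_{\mathfrak p}$. There is a section $\beta_*$ of $EK^{-1}$ with
$$|\alpha|+|\beta_*|\ge c_0^{-1},\qquad|\beta_*|+|\nabla_v\beta_*|+r^{-1/2}|\nabla\beta_*|\le c_0.\tag{B.1}$$
It equals $r^{-1/2}\mathsf m\,\partial\alpha$ times a cutoff function of $|\alpha|$, except where $\mathsf d\le c_0r^{-1/2}$. The cutoff is 1 on $V$ and 0 where $|\alpha|\ge\frac34$.

Away from the cores, (B.1) holds for this formula by Lemma 3.1, (1.4) and (1.9). Near a core, use the coordinates $(\phi,r^{1/2}p,r^{1/2}q)$. In these, $v$ and the curvature are bounded, so there is a unit section with bounded derivative. The two choices overlap on boundedly many contractible tubes of bounded length. Interpolate the logarithm of their ratio there, and then apply the cutoff.

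Put $\sigma=\mathfrak m(0,\beta_*)$. Let $L(N,T)$ be the operator $\mathfrak L_{A,\Psi}$ with
$$\Psi=\big(N(2r)^{1/2}\alpha,\ (2r)^{1/2}\beta+T\beta_*\big).$$
Thus $L(N,T)=L_N+T\sigma+O(1)$, and $L(1,0)$ is the Hessian. Follow the three legs
$$(1,0)\to(1,T_0)\to(N_0,T_0)\to(N_0,N_0r^{1/2}).$$

**Lemma B.1**: *If $N_0$, then $T_0$, then $r$ are large, then $L(N,T)$ is invertible on the third leg. At its end, $\mathfrak f=\operatorname{gr}(\alpha,\beta_*)$.*

**Lemma B.2**: *The constant $T_0$ can be chosen so that the spectral flow along the first two legs is bounded independently of $r$ and of the solution.*

***Proof of Lemma B.1***: Take $N\ge c_0$ and $T\le Nr^{1/2}$. Then (A.3) and (B.1) give
$$T^2\|f\|^2\le c_0\big(\|L_Nf\|^2+T^2\|\beta_*f\|^2\big).$$
The anticommutator of $L_N$ and $\sigma$ is $\sum\mathfrak s(e^j)\mathfrak m(\nabla_j(0,\beta_*))$. By (B.1), its diagonal blocks are $O(1)$ and its off-diagonal blocks are $O(r^{1/2})$. With (A.4), this gives
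$$\|(L_N+T\sigma)f\|^2\ge(c_0^{-1}T^2-c_0T-c_0N^2)\|f\|^2+\tfrac12k(N)r\|f_1\|^2-c_0Tr^{1/2}\|f\|\,\|f_1\|.$$
Choose $N_0$ so that $k(N_0)$ is large enough to absorb the last term, and then take $T_0\gg N_0$. This gives $\|L(N_0,T)f\|\ge c_0^{-1}T\|f\|$.

At the end of the leg, $|\Psi|^2\ge c_0^{-1}N_0^2r$, while $|\nabla\Psi|+|B_A|\le c_0N_0r$. By (A.1), $\mathfrak L_{A,t\Psi}$ is invertible for all $t\ge1$. ∎

### b) Proof of Lemma B.2

The aim is to bound the number of eigenvalues near zero. The only part of $\Gamma$ with unbounded length is near the curves $\hat\gamma$, and there hyperbolicity keeps such eigenvectors away.

*Step 1*: From now on $c_0$ may depend on $N_0$. Further constants are chosen in the order $R$, $T_0$, $\varepsilon$, $r$. An error is *small* if it can be made as small as desired by taking $R$ large and then, whatever $T_0$ is, taking $\varepsilon$ small and $r$ large.

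Call a component of $\Gamma\cap\{\varepsilon^{-1}r^{-1/2}\le\mathsf d\le\varepsilon\}$ a *good arc*. By Lemma 3.1 there are boundedly many good arcs, and the rest of $\Gamma$ has length bounded independently of $r$.

Let $L$ lie on one of the first two legs. Suppose that $\|f\|=1$ and $\|Lf\|\le1$. Lemma A.1 gives
$$\|\nabla_vf_0\|+\|\vartheta f_0\|+r^{1/2}\|f_1\|\le c_0(1+T),\qquad\|\nabla f\|\le c_0r^{1/2}.\tag{B.2}$$
Apply the last assertion of Lemma A.1 to a cutoff of $f$, using (3.1). It shows that $f$ has small norm outside the radius $Rr^{-1/2}$ neighborhood of $V$.

*Step 2*: Consider $\vartheta$ on $\mathbb C$, for the vortex with one zero at the origin and $\Psi_0=2^{1/2}N\alpha$. It is Fredholm. The operator $\vartheta\vartheta^\dagger$ is diagonal and positive, so $\vartheta$ is onto. Its index is 1, as for $N=1$ [T2, Section 2].

For $N=1$ the kernel is spanned by $(2^{-1/2}g,\partial\alpha)$. By continuity and rotational symmetry, for any $N$ it is spanned by a pair $(a,\alpha b/z)$, where $a$ and $b$ are real functions of $\rho=|z|$. They obey
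$$\rho a'=-2^{1/2}N|\alpha|^2b,\qquad b'=-2^{1/2}N\rho a.$$
So $(ab)'<0$. Since $ab\to0$ at infinity, $ab>0$ everywhere. Also $\partial\alpha$ is a positive multiple of $\alpha/z$. The unit kernel element can therefore be written as $(k_1,k_2\partial\alpha)$, with $k_1$ and $k_2$ positive smooth functions of $|\alpha|^2$.

Near a good arc, put $\mathfrak k=(r^{1/2}k_1,k_2\partial\alpha)$. Parametrize the arc by the multiple $t$ of $\phi$ that has $v(t)=1$ on $\hat\gamma$. Let $D_t$ be the constant $t$ disc of radius $4Rr^{-1/2}$ about the arc. These discs are disjoint, by Lemma 3.1.

Let $\chi$ be a radial cutoff on the discs that is 1 out to half the radius. It obeys $|d\chi|\le c_0r^{1/2}/R$ and $|v(\chi)|\le c_0$. Define
$$\zeta(t)=\int_{D_t}\chi\,\mathfrak k^\dagger f_0.$$
Apply the model operator to $\chi f_0$ on each disc, and use (B.2). This shows that
$$\|\chi f_0-\zeta\mathfrak k\|\text{ is small.}\tag{B.3}$$
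By (1.4) and (1.9), $|\nabla_v\mathfrak k|\le c_Rr^{1/2}$. So $\|\dot\zeta\|$ is bounded in terms of $R$ and $T_0$.

*Step 3*: For a fixed section $Z$ of $K^{-1}$, put $\mathfrak t_Z=((2r)^{-1/2}\iota_ZF_A,\ (\nabla_Z\alpha,\nabla_Z\beta),\ 0)$. If $Z$ corresponds to $\xi$, then (1.4) gives
$$\mathfrak t_Z=\xi\mathfrak w+O(1),\qquad\mathfrak w=((r/2)^{1/2}g,\partial\alpha).$$
The claim is that the Hessian obeys
$$(L(1,0)\mathfrak t_Z)_0=i(\mathfrak t_{[v,Z]})_0+O(1),\qquad(L(1,0)\mathfrak t_Z)_1=O(r^{1/2}).\tag{B.4}$$

The $\mathbb V_0$ component of the Hessian linearizes the two equations
$$iF_A(v,e_1+ie_2)+2r\bar\alpha\beta=O(1),\qquad i\nabla_v\alpha-2\partial\beta=O(\beta),$$
with the first divided by $(2r)^{1/2}$. Differentiate these equations along $Z$. Use $d\iota_ZF_A=\mathcal L_ZF_A$ and $\nabla_X\nabla_Z+F_A(Z,X)=\nabla_Z\nabla_X+\nabla_{[X,Z]}$. The linearizations at $\mathfrak t_Z$ come out as
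$$iF_A([v,Z],e_1+ie_2)+O(r^{1/2})\quad\text{and}\quad i\nabla_{[v,Z]}\alpha+O(1),$$
since all other commutator terms are bounded by $|F_A(v,\cdot)|+r|\beta|$ or by $|\nabla\beta|+|\beta|$, respectively. This is the first identity.

For the second, note that $\partial g+\bar\alpha\partial\alpha=O(1)$ and $2\bar\partial\partial\alpha+rg\alpha=O(r^{1/2})$. Thus $\vartheta\mathfrak w=O(r^{1/2})$. By (1.9), the $O(1)$ part of $\mathfrak t_Z$ has derivative $O(r^{1/2})$.

*Step 4*: On each good arc put $\xi=\chi_1\bar\zeta$, where $\chi_1(t)$ is a cutoff that is 1 except within distance 1 of the ends. Use the test section
$$\mathfrak t=\pi^{-1/2}\chi\,(\xi_1\mathfrak t_{e_1}+\xi_2\mathfrak t_{e_2})\ \text{ on the first leg},\qquad\mathfrak t=\chi\xi\mathfrak k\ \text{ on the second}.$$
In both cases $\mathfrak t=\chi\xi\mathfrak k+O(|\xi|)$. The claim is that
$$\langle Lf,\mathfrak t\rangle=\int\operatorname{Re}\big[\bar\zeta\,(i\dot\xi+\nu\xi+\mu\bar\xi)\big]dt+\mathfrak e.\tag{B.5}$$
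On the first leg, $(\nu,\mu)=(2\nu_0,\,2\mu_0+c_1T)$, and $|\mathfrak e|$ is at most a small multiple of $1+T$. On the second leg, $(\nu,\mu)=(0,\,c_NT_0)$, and $|\mathfrak e|$ is at most $c_R$ plus a small multiple of $T_0$. The numbers $c_N$ are at least $c_0^{-1}$.

To prove this, move $L$ onto $\mathfrak t$ and examine the terms.

- The derivative of $\xi$ gives $i\dot\xi\chi\mathfrak k$. The error is small, because $dt=\hat a+O(\mathsf d)$.
- On the first leg, (B.4) and (1.2) give $2(\nu_0\xi+\mu_0\bar\xi)\chi\mathfrak k$ in $\mathbb V_0$, with small error. On the second leg, the corresponding terms have norm at most $c_R$.
- By (B.3), the term $T\sigma$ gives $c_NT\operatorname{Re}(\bar\zeta\bar\xi)$, up to a small multiple of $T$. Here $c_N$ is the model value of $2\int r^{1/2}k_1k_2\,\overline{\partial\alpha}\,\beta_*$. It is positive by Step 2 and the formula for $\beta_*$.
- The $\mathbb V_1$ component of $L\mathfrak t$ has norm at most a small multiple of $r^{1/2}$. This follows from (B.4) on the first leg, and from the model equation for $\mathfrak k$ on the second. By (B.2), its pairing with $f_1$ is a small multiple of $1+T$.
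- The $\mathbb V_0$ terms that contain $d\chi$ are small, by (1.9) and the exponential decay of the model vortex and of its kernel element.

This proves (B.5). Its integral term is at least
$$(\mu-|\nu|)\int\chi_1|\zeta|^2-c_0\int|\dot\chi_1|\,|\zeta|^2,$$
because $\bar\zeta\,i\dot{\bar\zeta}$ is a total derivative. On both legs $\mu-|\nu|\ge c_0^{-1}(1+T)$. Take $T_0\gg c_R$. Then
$$\int\chi_1|\zeta|^2\le c_0\|Lf\|+c_0\int|\dot\chi_1|\,|\zeta|^2+\tfrac14.\tag{B.6}$$

*Step 5*: Let $\mathcal B$ be the radius $4Rr^{-1/2}$ neighborhood of the cores, of the parts of $\Gamma$ off the good arcs, and of the ends where $\chi_1\ne1$. Step 1, (B.3) and (B.6) give a fixed $\delta>0$ such that
$$\|Lf\|\le\delta\|f\|\quad\text{implies}\quad\int_{\mathcal B}|f_0|^2\ge\delta\|f\|^2.$$

The set $\mathcal B$ is covered by a bounded number of flow boxes of size $1\times r^{-1/2}\times r^{-1/2}$. Rescale each to unit size, keeping $L^2$ norms fixed. The curvature is then bounded, so (B.2) bounds $f_0$ in $L^2_1$ in a suitable gauge. By Rellich's lemma, the eigenvectors of $L$ with eigenvalue in $[-\delta,\delta]$ span a space of bounded dimension.

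These eigenvalues move with bounded speed. On the first leg the derivative of $L$ is $\sigma$. On the second it is off-diagonal of size $r^{1/2}$, and $\|f_1\|\le c_0(1+T_0)r^{-1/2}$. Cut the legs into boundedly many pieces on which no such eigenvalue moves by more than $\delta/2$. The spectral flow on each piece is bounded by the dimension just found. ∎

## C. The homotopy class

By Lemmas B.1 and B.2, it remains to bound $\operatorname{gr}(\alpha,\beta_*)-\mathrm X_{\mathbb S}$.

*Step 1*: Let $(\alpha',\beta')$ be a nowhere zero spinor with $\alpha'$ nonzero on the curves $\gamma^{(z)}$. Put
$$\Delta=\operatorname{gr}(\alpha',\beta')-\sum C_z\cdot\big(\text{winding number of }\alpha'\text{ along }\gamma^{(z)}\big).$$
Both terms change by the same amount under a gauge transformation, so $\Delta$ is gauge invariant.

Suppose that $\alpha'$ vanishes transversally. Its zero locus is an oriented link, and $d\alpha'$ identifies the normal bundle $\mathcal N$ with $E$. So $\beta'$ gives a trivialization of $\mathcal N\otimes K^{-1}$. Call this the *framing*.

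The number $\Delta$ depends only on the isotopy class of the framed link in the complement of the curves $\gamma^{(z)}$. Indeed, isotopies extend to $Y$. Two sections of $E$ with the same oriented transverse zero locus differ, after a homotopy, by a gauge transformation. Once the $E$ components agree, and the other components agree along the link, the linear homotopy vanishes nowhere.

*Step 2*: Consider the twist of a slab $[a,b]\times S^2\subset\mathcal H_{\mathfrak p}$ that rotates the spheres by an angle going from $0$ to $2\pi$. The claim is that it does not change $\Delta$.

Lift the rotations to $E$ with weight 0 at the north pole. The weights of $K^{-1}$ at the poles are $\pm1$, and the degrees of $E$ and $K^{-1}$ are $1$ and $-2$. So $EK^{-1}$ has weight 0 at the south pole. Thus $E$ has an invariant section that vanishes only at the south pole, and $EK^{-1}$ has one that vanishes only at the north pole. Together they form an invariant, nowhere zero spinor on the slab.

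Since $\pi_2(S^3)=0$, any nowhere zero spinor is homotopic to one that equals this invariant spinor on the slab. The twist fixes the latter. So the twist preserves $\operatorname{gr}$, and it plainly preserves the winding numbers.

Now take a graph over $u$ in the band. Its normal bundle is the tangent bundle of the spheres, which projection along $v$ identifies with $K^{-1}$. So $\mathsf m$ frames it. The twist changes the winding of the graph in $\phi$ by one. It keeps the framing $\mathsf m$, which is rotation invariant.

*Step 3*: Suppose that $\Delta(\alpha,\beta_*)$ is unbounded along a sequence of solutions with $r\to\infty$. By Lemma 3.1, after passing to a subsequence there are solid tori of radius $O(r^{-1/2})$ about the curves $\hat\gamma$ with the following property. Outside them, the zero locus in each $\mathcal H_{\mathfrak p}$ consists of one or two graphs over $u$, lying in the band and framed by $\mathsf m$.

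Dilate these tori to a fixed size by a rotation invariant isotopy that preserves the band and the foliation by spheres. On the dilated tori, in a suitable gauge, the spinors $(\alpha,\beta_*)$ are uniformly Lipschitz and bounded away from zero. A subsequence therefore converges uniformly. After a small homotopy, the framed zero locus in the tori is one fixed tangle.

Outside the handles, the zero locus consists of boundedly many arcs in the flow boxes of Section 1a. These are framed by $\mathsf m$, and a subsequence converges.

Finally, use Step 2 to twist each graph until its winding is bounded. Graphs with bounded winding and convergent endpoints fall into finitely many isotopy classes. Hence so do the framed links, and $\Delta$ takes only finitely many values on the subsequence. This contradiction proves Proposition 3.2. ∎
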